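\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[top=2.5cm,left=2cm,right=2cm,bottom=3.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
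\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\ga}{\mathfrak{a}}
\newcommand{\gb}{\mathfrak{b}}
\newcommand{\gd}{\mathfrak{d}}
\newcommand{\gm}{\mathfrak{m}}
\newcommand{\ee}{\mathbf{e}}

\title{Fractional weight modular forms on\\ congruence subgroups of $\SU(d,1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $V$ be a Hermitian space over a CM field $k$ which defines arithmetic lattices in $\SU(d,1)$, with $d\ge 2$, and let $N$ be the number of roots of unity in $k$.
We prove that the weights of the multiplier systems on congruence subgroups of $\SU(V)$ are exactly the integer multiples of $\frac1N$.
This answers two questions of Freitag and Hill.
\end{abstract}

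\tableofcontents

\section{Introduction}

This paper determines which fractional weights occur at congruence level on $\SU(d,1)$, for all the arithmetic groups defined by Hermitian forms over CM fields.
For $d\ge2$, the first examples whose weight is not half-integral are due to Freitag and Hill \cite{FH}.
They found by computer thirteen congruence subgroups of the Picard modular group of $\Q(\sqrt{-3})$ in $\SU(2,1)$ with a multiplier system of weight $\frac13$, and constructed holomorphic forms of that weight on twelve of them.
We show that the roots of unity in the field give rise to such multiplier systems for every field and in every dimension, and that no other denominators occur.

\paragraph{Notation.}
Let $k\subset\C$ be a CM field, and let $N$ be the number of roots of unity in $k$.
We call a Hermitian space $V$ of dimension $d+1$ over $k$ \emph{admissible} if it has signature $(d,1)$ at the given embedding and is positive definite at the other infinite places.
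Choose a basis of $V\otimes_k\C$ in which the form is $\diag(1,\dots,1,-1)$.
The negative lines are spanned by the column vectors $(\tau,1)$, with $\tau$ in the unit ball $\cH\subset\C^d$.
The action of $\SU(d,1)$ on $\cH$ and the automorphy factor $j$ are defined by
\[
 g\begin{pmatrix}\tau\\1\end{pmatrix}=j(g,\tau)\begin{pmatrix}g\tau\\1\end{pmatrix}.
\]
Let $\Gamma$ be an arithmetic subgroup of $\SU(V)$.
As in \cite{FH}, a \emph{multiplier system of weight $\frac ab$} on $\Gamma$ is a function $J:\Gamma\times\cH\to\C^\times$, holomorphic in the second variable, such that
\[
 J(gh,\tau)=J(g,h\tau)J(h,\tau),\qquad J(g,\tau)^b=\chi(g)\,j(g,\tau)^a
\]
for some character $\chi$ of $\Gamma$.
A \emph{modular form} of weight $\frac ab$ and level $\Gamma$ is a function $f$ on $\cH$ with $f(g\tau)=J(g,\tau)f(\tau)$ for such a $J$.

\paragraph{Statement of results.}
In the following theorems, $V$ is any admissible space over $k$ with $d\ge2$.
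Its arithmetic subgroups may be cocompact or have cusps.

\begin{theorem}\label{thm:existence}
There is a congruence subgroup of $\SU(V)$ with a multiplier system $J$ of weight $\frac1N$ satisfying $J^N=j$.
Equivalently, some congruence subgroup lifts to the connected $N$-fold cover of $\SU(d,1)$.
\end{theorem}

Thus in every dimension we obtain weight $\frac16$ over $\Q(\sqrt{-3})$, weight $\frac14$ over $\Q(i)$ and weight $\frac1{10}$ over $\Q(e^{2\pi i/5})$.
By varying the field we obtain every denominator.
Freitag and Hill record as open the question of whether any denominator greater than $2$ occurs at congruence level when $d>2$.

The number $N$ cannot be improved, even if one allows an arbitrary character $\chi$.

\begin{theorem}\label{thm:bound}
The weight of every multiplier system on a congruence subgroup of $\SU(V)$ lies in $\frac1N\Z$.
\end{theorem}

This bound was suggested in \cite[\S1]{FH} on the strength of computations with $k=\Q(\sqrt{-3})$; see also \cite[\S1.2]{Hill21}.
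In the language of \cite{FH}, the two theorems say that the weight denominator of a congruence subgroup divides $N$, and equals $N$ once the subgroup is small enough.
For modular forms the conclusion is as follows.

\begin{theorem}\label{thm:forms}
Let $s\in\Q$.
There is a non-zero meromorphic modular form of weight $s$ on some congruence subgroup of $\SU(V)$ if and only if $Ns\in\Z$.
If $Ns\in\Z$ and $s>2d$, then the form may be taken to be holomorphic.
\end{theorem}

The starting point for Theorem~\ref{thm:existence} is an observation made in \cite{FSM} and \cite[\S1]{FH}.
A vector and its multiples by roots of unity have the same orthogonal complement in $\cH$, so one can extract roots of Borcherds products restricted to the ball.
This yields a fractional weight only if the weight of the product is not itself divisible by the order of the root, and Freitag and Hill showed that for their lattice it always is.
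We show that the obstruction disappears at a suitable level.
If it did not, the generating series of Heegner divisors would be congruent to the theta series of a definite space which differs from ours at one finite prime.
We exclude this by evaluating both series at an abelian variety with complex multiplication by a cyclotomic field.

For Theorem~\ref{thm:bound} we reduce the ball quotient modulo a prime $w$ of $k$ of prime norm $p$, and prove a relation of Eichler--Shimura type for line bundles of weight $\frac1n$.
The conjugate prime $\bar w$ gives a second relation, and the two are compatible only if $p\equiv1\bmod n$.

\paragraph{Further comments and questions.}
The case $N=2$ of Theorem~\ref{thm:existence} was known.
It follows from the theory of metaplectic covers \cite{Del96}; see also Jalal \cite{Jalal}, and the Borcherds products of Wang and Williams \cite{WW}.
For groups of higher rank with the congruence subgroup property, Deligne's argument \cite{Del78} rules out denominators greater than $2$.

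If the level is not required to be a congruence subgroup, then every denominator is known to occur for the cocompact groups considered here, by Hill \cite{Hill21} and Stover and Toledo \cite{ST}, and for the groups with cusps in $\SU(2,1)$, by Hill \cite{Hill26}.
Theorem~\ref{thm:bound} shows that these levels must be non-congruence subgroups unless the denominator divides $N$.

We do not compute the level in Theorem~\ref{thm:existence}.
Nor do we determine the least positive weight of a \emph{holomorphic} form, so the explicit forms of \cite{FH} are not consequences of our results.
We do not treat the arithmetic groups defined by non-commutative division algebras, for which see \cite[\S1.2]{Hill21}.

\paragraph{Organization of the paper.}
Section~\ref{sec:background} translates the problem into one about line bundles.
Section~\ref{sec:hilbert} contains three lemmas on Hilbert modular forms, which are used in Section~\ref{sec:existence} to prove Theorem~\ref{thm:existence}.
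Theorem~\ref{thm:bound} is proved in Section~\ref{sec:bound}, independently of the two preceding sections.
Theorem~\ref{thm:forms} is deduced in Section~\ref{sec:forms}.

\section{Background on multiplier systems}\label{sec:background}

Multiplier systems restrict to subgroups, so we may work with neat congruence subgroups $\Gamma$.
The quotient $X=\Gamma\backslash\cH$ is then a smooth quasi-projective variety.
We write $L$ for the tautological line bundle on $X$.
Its sections are the modular forms of weight $1$.

\begin{lemma}\label{lem:dictionary}
Let $n$ be a positive integer.
\begin{enumerate}
\item If $c_1(L)\in nH^2(X,\Z)$, then $\Gamma$ has a multiplier system $J$ with $J^n=j$.
\item If $\Gamma$ has a multiplier system whose weight has denominator $n$, then there are an integer $a\ge1$ and an algebraic line bundle $M$ on $X$ with $M^{an}\cong L^a$.
\end{enumerate}
\end{lemma}

\begin{proof}
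Choose a holomorphic logarithm $\tilde j(g,\cdot)$ of each $j(g,\cdot)$.
Up to sign, $c_1(L)\in H^2(\Gamma,\Z)$ is the class of the cocycle
\[
 \sigma(g,h)=\frac1{2\pi i}\big(\tilde j(gh,\tau)-\tilde j(g,h\tau)-\tilde j(h,\tau)\big),
\]
which also defines the universal cover of $\SU(d,1)$ \cite[\S2]{Hill21}.
If this class is divisible by $n$, we can change the logarithms so that $\sigma$ takes values in $n\Z$.
Then $J=\exp(\tilde j/n)$ is as required.

A multiplier system of weight $s$ defines a line bundle on $X$ whose Chern class in $H^2(X,\Q)$ is $s\,c_1(L)$.
If $s$ has denominator $n$, then $c_1(L)$ is divisible by $n$ modulo torsion.
Hence $c_1(L^a)$ is divisible by $an$, where $a$ is the order of the torsion subgroup of $H^2(X,\Z)$.
The second statement now follows from the Kummer sequence and the comparison of \'etale with singular cohomology.
\end{proof}

\section{Hilbert modular forms at a CM point}\label{sec:hilbert}

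In this section $n>2$ is a power of a prime $\ell$.
Put $\zeta=e^{2\pi i/n}$, $K=\Q(\zeta)$ and $F=\Q(\zeta+\zeta^{-1})$, and let $\gd$ be the different of $F$.
Fix a valuation ring $\cO$ of $\bar\Q\subset\C$ above $\ell$, with maximal ideal $\gm$.
For $x\in F_\C=F\otimes_\Q\C$ we write $\ee(x)=\exp(2\pi i\Tr x)$.

\subsection{Integral forms}

Let $\mathfrak H\subset F_\C$ be the product of upper half-planes, and let
\[
 \Delta=\left\{\begin{pmatrix}a&b\\c&d\end{pmatrix}\in\SL_2(F): a,d\in O_F,\ b\in\gd^{-1},\ c\in\gd\right\}.
\]
The map $z\mapsto A_z=F_\C/(O_Fz+\gd^{-1})$ identifies $\Delta\backslash\mathfrak H$ with the set of principally polarized complex abelian varieties with real multiplication by $O_F$.
For $r\ge3$ prime to $\ell$, let $\cM_r$ be the corresponding moduli scheme over $\cO$ with symplectic level $r$ structure, and let $\omega$ be the determinant of its Hodge bundle.

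By Deligne and Pappas \cite[\S2]{DP}, the scheme $\cM_r$ is flat, with normal and irreducible geometric fibres.
We therefore have the $q$-expansion principle \cite[\S6]{Rap}: a Hilbert modular form of parallel weight $\kappa$ and level $r$ is a section of $\omega^\kappa$ over $\cM_r$ if and only if its Fourier coefficients at $\infty$ lie in $\cO$.
We call a form \emph{integral} if it has level prime to $\ell$ and satisfies these conditions.

\begin{lemma}\label{lem:CM}
There is a point $z_0\in\mathfrak H$ such that $A_{z_0}$ comes from an abelian scheme $A$ over $\cO$, on which the action of $O_F$ extends to $O_K$.
If $\ell=2$, we may also arrange that the reduction $\bar A$ has an automorphism $\iota$, preserving the polarization, with $\iota^2=-1$ and $\iota x=\bar x\iota$ for $x\in O_K$.
\end{lemma}

\begin{proof}
Since $O_K=O_F[\zeta]$ and $O_F=\Z[\zeta+\zeta^{-1}]$, the different of $K$ has a totally imaginary generator $\delta$.
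For a suitable CM type, $\Tr_{K/\Q}(x\bar y/\delta)$ is a principal polarization on $(K\otimes\mathbb R)/O_K$.
Having complex multiplication, this variety extends to an abelian scheme $A$ over $\cO$.

Suppose $\ell=2$.
There is only one prime of $K$ above $2$, so $\bar A$ is supersingular.
Thus $\End(\bar A)\otimes\Q$ is a matrix algebra over the quaternion algebra $(-1,-1)_\Q$, and the centralizer of $F$ in it is $(-1,-1)_F$.
As $K=F(i)$, the Skolem--Noether theorem gives an element $\iota$ of this centralizer which satisfies the two relations.

The Tate modules of $\bar A$ are free of rank one over the rings $O_K\otimes\Z_p$, and its Dieudonn\'e module is free of rank one over the discrete valuation ring $O_K\otimes W(\bar\F_2)$.
Hence there is a fractional ideal $\ga$ of $K$ such that $\iota T=\ga T$ for each of these modules $T$.
From $\iota^2=-1$ we get $\ga\bar\ga=1$, so $\ga=\gb/\bar\gb$ for some $\gb$.
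By Weber's theorem the narrow class number of $F$ is odd.
After multiplying $\gb$ by an ideal of $F$, we may therefore assume that its norm to $F$ has a totally positive generator.
Then $A\otimes_{O_K}\gb$ is again principally polarized, and $\iota$ is an automorphism of its reduction because $\iota(\gb T)=\gb T$.
The Rosati involution is positive, so it is the canonical involution on $(-1,-1)_F$.
Therefore $\iota$ preserves the polarization.
\end{proof}

Fix such an $A$, and a generator of the $\cO$-module $\omega_A$.
For a form $f$ of weight $\kappa$, let $f[A]=f(z_0)/\Omega^{\kappa}$ be its value with respect to this generator, where $\Omega$ is the appropriate period.
If $f$ is integral, then $f[A]\in\cO$.

\subsection{Divisibility of traces}

Let $p\equiv-1\bmod n$ be an odd prime, and let $v$ be a prime of $F$ above $p$.
Then $v$ has residue field $\F_p$ and is inert in $K$.
Let $\Delta_0(v)\subset\Delta$ consist of the matrices which are upper triangular modulo $v$.
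For a form $f$ of level $\Delta_0(v)$, put $\tr_v f=\sum_{\gamma\in\Delta/\Delta_0(v)}f|\gamma^{-1}$.

\begin{lemma}\label{lem:trace}
Let $f$ and $t$ be integral forms of the same weight, of levels $\Delta_0(v)$ and $\Delta$ respectively.
If $t[A]\in\cO^\times$, then $(\tr_v f)[A]\in\frac n\ell\,\gm$.
\end{lemma}

\begin{proof}
The quotient $f/t$ is a regular function on the open subscheme of $\cM_p$ where $t$ is invertible.
Its value at a point depends only on the isomorphism class of the polarized abelian scheme with its $O_F$-action, together with a subgroup $C$ of order $p$ in its $v$-torsion.
Let $\varphi(C)\in\cO$ be the value at $(A,C)$.
Then
\[
 (\tr_v f)[A]=t[A]\sum_C\varphi(C),
\]
where $C$ runs over the lines in $A[v]\cong\F_{p^2}$.
The function $\varphi$ is constant on the orbits of $\mu_n$.
If $\ell$ is odd, then $n$ is prime to $p-1$, so these orbits have size $n$ and the sum lies in $n\cO$.

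Suppose $\ell=2$, and identify $A[v]$ with $\bar A[v]$.
Every element of $\langle\zeta,\iota\rangle$ other than $\pm1$ has a power whose square is $-1$.
Since $p\equiv3\bmod4$, such an element fixes no line.
So the orbits of $\mu_n$ have size $n/2$, and $\iota$ exchanges them in pairs.
As $\iota$ is an automorphism of $\bar A$, we have $\varphi(\iota C)\equiv\varphi(C)\bmod\gm$.
Each pair of orbits therefore contributes $\frac n2(\varphi(C)+\varphi(\iota C))\in\frac n2\gm$.
\end{proof}

\subsection{Theta series}

Let $(U,Q)$ be a quadratic space of even dimension over $F$, with bilinear form $(x,y)=Q(x+y)-Q(x)-Q(y)$.
We write $\cS(U)$ for the space of Schwartz functions on $U\otimes_\Q\A_f$, and $\gamma\phi$ for the Weil representation of $\SL_2(F\otimes\A_f)$ on it.
If $U$ is totally positive definite, then
\[
 \theta(\phi)=\sum_{x\in U}\phi(x)\,\ee(Q(x)z)
\]
is a form of weight $\frac12\dim U$, and $\theta(\gamma\phi)=\theta(\phi)|\gamma^{-1}$ for $\gamma\in\SL_2(F)$.

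\begin{lemma}\label{lem:theta}
Let $U=E_8\otimes F$.
There is a finite non-empty family $(\phi_i)_{i\in I}$ of $\cO$-valued functions in $\cS(U)$, permuted by $\Delta$, such that $\theta(\phi_i)[A]\in\cO^\times$ for all $i$.
\end{lemma}

\begin{proof}
Put $E=E_8\otimes O_F$.
Let $\cS^\circ$ be the module of $\cO$-valued functions of the form $1_{E\otimes\Z_\ell}\otimes\phi^\ell$, where $\phi^\ell$ is a Schwartz function at the places not above $\ell$.
The group $\Delta$ fixes $1_{E\otimes\Z_\ell}$, and the formulas for the Weil representation away from $\ell$ have coefficients in $\cO$.
So $\Delta$ preserves $\cS^\circ$, and $\theta(\phi)$ is integral for $\phi\in\cS^\circ$.
Among these series are
\[
 \theta_{\alpha,\beta}(z)=\sum_{x\in E+\alpha}\ee\big(Q(x)z+(x,\beta)\big),
 \qquad \alpha\in e^{-1}E,\quad \beta\in e^{-1}\gd^{-1}E,
\]
for integers $e$ prime to $\ell$.
We first show that one of the values $\theta_{\alpha,\beta}[A]$ is a unit.

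Let $\mathcal A$ be the universal abelian scheme over some $\cM_r$, and let $\mathcal P$ be the Poincar\'e bundle on $\mathcal A^2$, normalized to be ample on the diagonal.
Write the quadratic form of $E_8$ as $\sum_{i\le j}c_{ij}x_ix_j$, and put $\cL=\bigotimes_{i\le j}\mathrm{pr}_{ij}^*\mathcal P^{c_{ij}}$.
This is a symmetric line bundle on $\pi:\mathcal A^8\to\cM_r$, rigidified along the origin.
It defines a principal polarization, since $E_8$ is positive definite and unimodular.
Hence $\pi_*\cL$ is a line bundle whose formation commutes with base change.
On $A_z^8$ the sections of $\cL$ are the multiples of
\[
 \vartheta(z,u)=\sum_{x\in E}\ee\big(Q(x)z+(x,u)\big),\qquad u\in E_8\otimes F_\C .
\]
Thus $\vartheta$ is a nowhere vanishing section of $\pi_*\cL\otimes\omega^4$ over $\cM_r(\C)$.
It is algebraic and defined over $\bar\Q$, because its value at the origin is the non-zero integral form $\theta_{0,0}$.
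The scheme $\cM_r$ is normal with integral special fibre, so $c\vartheta$ generates $\pi_*\cL\otimes\omega^4$ over all of $\cM_r$ for some $c\in\bar\Q^\times$.
The form $c\,\theta_{0,0}$ is then integral, and its constant term shows that $c\in\cO$.

The section $c\vartheta$ is not identically zero on $\bar A^8$.
It is therefore non-zero at some torsion point whose order $e$ is prime to $\ell$.
This point lifts to a torsion point $\alpha z_0+\beta$ of $A^8$.
The isomorphism $[e]^*\cL\cong\cL^{e^2}$ trivializes $\cL^{e^2}$ at the lifted point, and in this trivialization the value of $\vartheta^{e^2}$ is
\[
 \ee\big(e^2Q(\alpha)z_0\big)\,\vartheta(z_0,\alpha z_0+\beta)^{e^2}=\theta_{\alpha,\beta}(z_0)^{e^2}.
\]
So $c\,\theta_{\alpha,\beta}[A]$ is a unit.
Both factors lie in $\cO$, and hence $\theta_{\alpha,\beta}[A]$ is a unit.

Let $B\subset\cS^\circ$ be the $\cO$-span of the $\Delta$-orbit of the function defining $\theta_{\alpha,\beta}$.
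The action of $\Delta$ on $B$ factors through a finite group $I$.
For each $\gamma\in I$, the linear form $\phi\mapsto\theta(\gamma\phi)[A]$ is non-zero on $B/\gm B$.
The field $\cO/\gm$ is infinite, so there is a $\phi\in B$ at which all these linear forms take unit values.
The family $(\gamma\phi)_{\gamma\in I}$ has the required properties.
\end{proof}

\section{Construction of multiplier systems}\label{sec:existence}

\subsection{Heegner divisors}

We keep the notation of Section~\ref{sec:hilbert}.
Let $V$ be an admissible space of dimension $m\ge4$ over $K$, regarded as a quadratic space over $F$ with $Q(x)=\langle x,x\rangle$.
It has signature $(2m-2,2)$ at one real place and is definite at the others.
Let $\cD$ be the symmetric domain of $\Spin(V)$, realized as a connected set of isotropic lines in $V\otimes_F\C$ containing the ball of $V$.
Its tautological bundle restricts to that of the ball, and we call it $L$ as well.

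Let $\Gamma$ be a neat congruence subgroup of $\Spin(V)$.
For a totally positive $\nu\in F$ and a $\Gamma$-invariant $\phi\in\cS(V)$, the locally finite sum
\[
 Z(\nu,\phi)=\sum_{x\in V,\ Q(x)=\nu}\phi(x)\,(x^\perp\cap\cD)
\]
defines a divisor on $\Gamma\backslash\cD$, with complex coefficients.
We use the same symbol for its cohomology class.
We shall need two known theorems.
\begin{itemize}
\item (Kudla--Millson \cite{KM}; see also \cite{Bor,YZZ}.)
For every linear form $\lambda$ on $H^2(\Gamma\backslash\cD,\C)$, the series
\[
 f_\lambda(\phi)=-\phi(0)\,\lambda(c_1(L))+\sum_{\nu\gg0}\lambda(Z(\nu,\phi))\,\ee(\nu z)
\]
is a holomorphic Hilbert modular form of parallel weight $m$, and $f_\lambda(\gamma\phi)=f_\lambda(\phi)|\gamma^{-1}$ for $\gamma\in\SL_2(F)$.
\item (Kneser \cite{Kneser}; see also \cite{PR}.)
Every subgroup of finite index in $\Gamma$ is a congruence subgroup.
\end{itemize}
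Let $P_\Gamma\subset H^2(\Gamma\backslash\cD,\Z)$ be the group generated by the classes $Z(\nu,\phi)$, where $\phi$ is $\Z$-valued and invariant under both $\Gamma$ and $\mu_n$.

\begin{proposition}\label{prop:relation}
There are admissible spaces $V$ over $K$ of arbitrarily large dimension with the following property.
For some neat congruence subgroup $\Gamma\subset\Spin(V)$ and some integer $c$ prime to $\ell$, we have $c\cdot c_1(L)\in P_\Gamma$.
\end{proposition}

\begin{proof}
\emph{Step 1: a definite space.}
Take $U$ and $(\phi_i)_{i\in I}$ from Lemma~\ref{lem:theta}.
Replacing $U$ by a sum of copies of itself, and each $\phi_i$ by the corresponding tensor power, we may make $m=\dim_FU$ as large as we like.
On the orthogonal sum $U^{I\times\Z/n}$, consider the function and its theta series
\[
 \Phi'=\bigotimes_{(i,j)\in I\times\Z/n}\phi_i,\qquad t=\theta(\Phi')=\prod_{i\in I}\theta(\phi_i)^n .
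\]
The form $t$ is integral of level $\Delta$, and $t[A]$ is a unit.

Let $\mathfrak S$ be the group of permutations of $I$.
The group $\mathfrak S\times\Z/n$ acts on $U^{I\times\Z/n}$ by permuting the summands, and a generator $\epsilon$ of $\Z/n$ fixes $\Phi'$.
For each $\gamma\in\Delta$ there is a $\pi_\gamma\in\mathfrak S$ with
\begin{equation}\label{eqn:permute}
 \gamma\Phi'=\Phi'\circ\pi_\gamma .
\end{equation}
Let $V'$ be the subspace of vectors fixed by $\mathfrak S$ and killed by $\epsilon+\epsilon^{-1}-(\zeta+\zeta^{-1})$, and let $V''$ be its orthogonal complement.
Letting $\zeta$ act as $\epsilon$ makes $V'$ into a totally positive definite Hermitian space of dimension $m$ over $K$.

\emph{Step 2: an indefinite space.}
Choose a large prime $p$ with $p+1\equiv n\bmod n\ell$, and a prime $v$ of $F$ above it.
Since $p$ is large, we have
\[
 \Phi'=\Phi^v\otimes1_{\Lambda'}\otimes1_{\Lambda''}.
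\]
Here $\Phi^v$ is a function at the places other than $v$, and $\Lambda'\subset V'_v$ and $\Lambda''\subset V''_v$ are self-dual lattices, stable under $\mathfrak S\times\Z/n$.
The functions $1_{\Lambda'}$ and $1_{\Lambda''}$ are fixed by $\SL_2(O_{F,v})$.

The prime $v$ is inert in $K$.
By Landherr's classification of Hermitian forms, there is an admissible space $V$ of dimension $m$ which is isomorphic to $V'$ at every finite place except $v$.
Fix such isomorphisms.
The space $V_v$ has an $O_{K,v}$-lattice $\Lambda$ with Gram matrix $\diag(1,\dots,1,p)$.
Put
\[
 \Phi=\Phi^v\otimes1_\Lambda\otimes1_{\Lambda''}\in\cS(V\oplus V'').
\]
This function is $\cO$-valued, and it is invariant under $\epsilon$ if we let $\epsilon$ act on $V$ as $\zeta$.
Choose a neat congruence subgroup $\Gamma\subset\Spin(V)$ which fixes $\Phi$.

We claim that, in $H^2(\Gamma\backslash\cD,\Q)$, the class $c_1(L)$ lies in the $\Z_{(\ell)}$-span of $P_\Gamma$.
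Suppose not.
As $P_\Gamma$ is finitely generated, there is then a rational linear form $\lambda$ with
\[
 \lambda(P_\Gamma)\subset\Z_{(\ell)},\qquad\lambda(c_1(L))=\tfrac1\ell .
\]
Extend $f_\lambda$ to $\Gamma$-invariant functions on $V\oplus V''$ by $f_\lambda(\phi\otimes\phi'')=f_\lambda(\phi)\theta(\phi'')$.
This map is again $\SL_2(F)$-equivariant, and $f=f_\lambda(\Phi)$ has the same weight as $t$.

\emph{Step 3: the form $f$ has level $\Delta_0(v)$, and $\tr_vf=0$.}
The permutation $\pi_\gamma$ in (\ref{eqn:permute}) acts trivially on $V'$.
On $V''$ it is a rational isometry preserving $\Lambda''$, and such an isometry does not change a theta series.
Therefore
\[
 f|\gamma^{-1}=f_\lambda(\Phi^v\otimes\gamma1_\Lambda\otimes1_{\Lambda''}),\qquad\gamma\in\Delta,
\]
and it remains to make a calculation at $v$.
Let $\Lambda^*$ be the dual lattice.
Then $\Lambda^*/\Lambda$ has order $p^2$, and $Q(x)$ has valuation $-1$ for $x\in\Lambda^*\setminus\Lambda$.
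The usual formulas for the Weil representation show that $1_\Lambda$ is fixed by the matrices in $\SL_2(O_{F,v})$ which are upper triangular modulo $v$.
Let $\psi$ be the additive character at $v$.
The Weil index of $V_v$ is $p^{-1}\sum_{x\in\Lambda^*/\Lambda}\psi(Q(x))=-1$, so the Weyl element takes $1_\Lambda$ to $-p^{-1}1_{\Lambda^*}$.
By the Bruhat decomposition,
\[
 \sum_{\gamma\in\Delta/\Delta_0(v)}(\gamma1_\Lambda)(x)
 =1_\Lambda(x)-\frac1p\sum_{b\bmod p}\psi(bQ(x))\,1_{\Lambda^*}(x)=0 .
\]

\emph{Step 4: a congruence.}
Put $t''=\sum_{y\in V''}\Phi(0,y)\,\ee(Q(y)z)$.
For $\nu''\in F$, the function
\[
 \phi_{\nu''}=\sum_{y\in V'',\ Q(y)=\nu''}\Phi(\cdot,y)\in\cS(V)
\]
is $\cO$-valued and invariant under $\Gamma$ and $\mu_n$.
Hence $\lambda(Z(\nu,\phi_{\nu''}))\in\cO$ for all $\nu\gg0$.
Since $f=\sum_{\nu''}f_\lambda(\phi_{\nu''})\ee(\nu''z)$, the series $f+t''/\ell$ has coefficients in $\cO$.

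On the other hand $\Phi'(0,y)=\Phi(0,y)$, and $\langle\epsilon\rangle$ acts freely on the vectors of $V'\oplus V''$ outside $V''$.
So $t\equiv t''\bmod n\cO$, coefficient by coefficient.
It follows that $h=f+t/\ell$ is an integral form of level $\Delta_0(v)$.
By Step 3,
\[
 (\tr_vh)[A]=\frac{p+1}\ell\,t[A]\in\frac n\ell\,\cO^\times .
\]
This contradicts Lemma~\ref{lem:trace}, and the claim is proved.

\emph{Step 5: torsion.}
By the claim, there are $x\in P_\Gamma$ and an integer $c$ prime to $\ell$ such that $c\cdot c_1(L)-x$ is a torsion element of $H^2(\Gamma,\Z)$.
This element is the image of a character $\Gamma\to\Q/\Z$ under the connecting homomorphism, so it vanishes on the kernel of that character.
The kernel is a congruence subgroup by Kneser's theorem, and we replace $\Gamma$ by it.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:existence}}

Write $V_0$ for the given admissible space over $k$.
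By Lemma~\ref{lem:dictionary}, it is enough to find, for each prime power $n$ dividing $N$, a congruence subgroup of $\SU(V_0)$ on which $c_1(L)$ is divisible by $n$.
On the intersection of these subgroups it is then divisible by $N$.

Suppose first that $n>2$, so that $K\subset k$.
Take $V$ and $\Gamma$ as in Proposition~\ref{prop:relation}.
The inclusion of $\SU(V)$ in the orthogonal group lifts to $\Spin(V)$, and the preimage of $\Gamma$ contains a neat congruence subgroup of $\SU(V)$.
The $n$ hyperplanes $(\zeta^ix)^\perp$ all cut out the same divisor on the ball of $V$.
Hence every element of $P_\Gamma$ restricts to a class divisible by $n$ on the ball quotient.
As $c$ is prime to $n$, the same is true of $c_1(L)$.

The form $\Tr_{k/K}\langle x,y\rangle$ makes $V_0$ into an admissible space over $K$.
If $\dim_KV>\dim_KV_0$, then $V_0$ embeds isometrically in $V$, by Landherr's classification.
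This gives a homomorphism of algebraic groups over $\Q$ from $\SU(V_0)$ to $\SU(V)$, and an equivariant embedding of balls which respects $L$.
Restricting once more proves the assertion.

For $n=2$ we apply Proposition~\ref{prop:relation} with $K=\Q(i)$ and $F=\Q$.
Since $x^\perp=(-x)^\perp$, the class $c_1(L)$ is already divisible by $2$ on $\Gamma\backslash\cD$.
The rational quadratic form $\Tr_{k/\Q}\langle x,x\rangle$ on $V_0$ has exactly two negative squares.
By the Hasse--Minkowski theorem it embeds in $V$ when $\dim V$ is large, and we restrict as before.
\qed

\section{Weight denominators of congruence subgroups}\label{sec:bound}

Suppose that a congruence subgroup of $\SU(V)$ has a multiplier system whose weight has denominator $n$.
Here $n$ need not be a prime power.
We must show that $\mu_n\subset k$.

By Lemma~\ref{lem:dictionary}, some congruence quotient of $\cH$ has a line bundle $M$ with $M^b\cong L^{b/n}$, where $b$ is a multiple of $n$.
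Pulling $M$ back to the ball of an admissible subspace of dimension $3$, we may assume that $d=2$.
We fix $b$.
For $s\in\frac1b\Z$, we say that a line bundle $M$ has \emph{weight $s$} if $M^b\cong L^{bs}$.

\subsection{Integral models}

Choose an $O_k$-lattice $\Lambda\subset V$ and a non-zero totally imaginary $\delta\in k$ such that $\Tr_{k/\Q}\delta\langle x,y\rangle$ is integral on $\Lambda$.
Together with an integer $r\ge3$, these data define a moduli problem for polarized abelian varieties $A$ with an action of $O_k$ and a level $r$ structure.
Over $\C$ the moduli space is a finite union of quotients of $\cH$ by congruence subgroups of $\SU(V)$ \cite[\S\S5--8]{Kottwitz}.
Passing to a multiple of $r$ replaces each of these finitely many groups by copies of one of its principal congruence subgroups.
We may therefore fix $r$ so that every component has a line bundle of weight $\frac1n$.

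There is one embedding $\rho:k\to\C$ for which the $\rho$-eigenspace of $\Lie A$ is a line, and the dual of this line is $L$.
The eigenspace for $\bar\rho$ has dimension $2$, and the others have dimension $0$ or $3$.
It follows that the determinant of the Hodge bundle is isomorphic to $L^2$.

Let $w$ be a prime of $k$ whose norm is a prime number $p$.
We assume that $p$ does not divide $br$, the discriminant of $k$, or the degree of the polarization.
In particular $w\ne\bar w$.
Identify $\C$ with an algebraic closure of $W(\bar\F_p)[1/p]$ in such a way that $\rho$ induces $w$.
Let $W$ be the ring of integers of a finite extension of $W(\bar\F_p)[1/p]$, which we enlarge whenever a variety, a line bundle or a morphism needs to be defined over it.
The moduli problem gives a smooth quasi-projective scheme $\cX$ over $W$ \cite[\S5]{Kottwitz}, with special fibre $\bar\cX$.
We use the following standard facts.

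\begin{enumerate}
\item[(a)]
The $p$-divisible group $\cG=A[w^\infty]$ has height $3$.
Over a $p$-adically complete base it has dimension $1$, and $L$ is its cotangent space.
By the Serre--Tate theorem, deforming a point of $\bar\cX$ is the same as deforming $\cG$: the group $A[\bar w^\infty]$ is dual to $\cG$, and the other factors of $A[p^\infty]$ deform uniquely.
We call a point of $\bar\cX$ \emph{ordinary} if the connected part $\cG^0$ has height $1$.
By Lubin--Tate theory, the non-ordinary locus is a curve, on which $\cG^0$ has height $2$ outside a finite set (compare \cite[\S\S II.1, III.4]{HT}).

\item[(b)]
If $[k:\Q]>2$, then $\cX$ is projective and we put $\cX^*=\cX$.
Otherwise $\cX$ is the complement of a smooth relative divisor in a smooth proper $W$-scheme.
It then also has a normal projective compactification $\cX^*$, obtained by adding finitely many cusps to each fibre \cite{Larsen,Lan}.
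In both cases the determinant of the Hodge bundle is ample on $\cX^*$ \cite{Lan}.
The Hasse invariant does not vanish at the cusps, since $p$ splits in $k$ when there are any.
So the non-ordinary locus is the zero set of a section of a power of this ample bundle on the special fibre of $\cX^*$.

\item[(c)]
Let $H\subset\cG[p]$ be a finite flat subgroup over some $\cX$-scheme.
There is a new point $A_H$ of $\cX$, obtained by replacing $\cG$ by $\cG/H$ and $A[\bar w^\infty]$ by the dual of $\cG/H$, with no change at the other primes.
The isogeny induces a map $\xi_H:L_{A_H}\to L_A$.
Over $\C$ this operation changes the period lattice at $w$ and $\bar w$ without moving the point of $\cH$, and $\xi_H$ is the identity map of the tautological bundle.
\end{enumerate}

The smooth compactification in (b) has two consequences.
First, each connected component of $\cX$ has irreducible special fibre, so $\Pic\cX$ is the Picard group of the generic fibre.
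Second, $H^1(\cX,\mu_b)=H^1(\bar\cX,\mu_b)$, so every line bundle on $\bar\cX$ killed by $b$ lifts to one on $\cX$ killed by $b$.

The next lemma is where we need the dimension to be at least $2$.

\begin{lemma}\label{lem:connected}
Let $\cT$ be a connected normal scheme with a finite surjective morphism to a component of $\cX$.
Then the non-ordinary locus of $\cT$ is non-empty and connected.
\end{lemma}

\begin{proof}
Let $\cT^*$ be the normalization of $\cX^*$ in $\cT$.
A power of the section in (b) lifts to $\cX^*$; let $D\subset\cT^*$ be the zero locus of such a lift.
It has pure codimension $1$ and contains no component of the special fibre, so it is the closure of its generic fibre.
That fibre is an ample divisor on an irreducible normal projective surface, and is therefore non-empty and connected.
Thus $D$ is connected.
Since $D$ is proper over the henselian ring $W$, its special fibre is non-empty and connected as well.
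\end{proof}

\subsection{A congruence relation}

Choose a chain of $\Z_p$-lattices in $V_w$, each of index $p$ in the next:
\[
 T_0\subset T_1\subset T_2\subset p^{-1}T_0 .
\]
Let $\Lambda_i\subset V$ be the lattice which is $T_i$ at $w$, is the dual lattice $T_i^\vee$ at $\bar w$, and agrees with $\Lambda$ elsewhere.
Let $\Gamma_i$ be the principal congruence subgroup of level $r$ in $\SU(\Lambda_i)$.
It depends only on the homothety class of $T_i$.
Put
\[
 X_i=\Gamma_i\backslash\cH,\qquad
 X_{01}=(\Gamma_0\cap\Gamma_1)\backslash\cH,\qquad
 X_{012}=(\Gamma_0\cap\Gamma_1\cap\Gamma_2)\backslash\cH .
\]
Each $X_i$ is a component of $\cX_\C$.
By strong approximation, $X_{012}$ classifies the points $A$ of $X_0$ with a flag $H_1\subset H_2$ in $A[w]\cong\F_p^3$, and $X_{01}$ classifies the pairs $(A,H_1)$.
The maps to $X_1$ and $X_2$ are given by $A_{H_1}$ and $A_{H_2}$.
For a line bundle $M$ on $X_2$, let $\Nm M$ be the norm of its pullback along the covering $X_{012}\to X_{01}$, which has degree $p+1$.
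We omit the pullbacks to $X_{01}$ from the notation.

\begin{proposition}\label{prop:congruence}
Let $M$ be a line bundle of weight $\frac1n$ on $X_2$.
There are line bundles $M_0$ on $X_0$ of weight $\frac1n$, and $M_1$ on $X_1$ of weight $\frac pn$, such that
\[
 \Nm M\cong M_0\otimes M_1\qquad\text{on }X_{01}.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: definition of $M_0$ and $M_1$.}
Extend $M$ to a line bundle of weight $\frac1n$ on the whole of $\cX$.
Let $S$ be the perfection of $\bar\cX$.
Over $S$ we have the Frobenius $\cG\to\cG^{(p)}$ and the Verschiebung $\cG\to\cG^{(1/p)}$, whose kernels are subgroups of $\cG[p]$ of orders $p$ and $p^2$.
By (c) they define morphisms $\mathsf F,\mathsf V:S\to\bar\cX$, and by (a) we have $\mathsf F^*L\cong L^p$ and $\mathsf V^*L^p\cong L$.
Hence $\mathsf F^*M\otimes M^{-p}$ and $\mathsf V^*M^p\otimes M^{-1}$ are killed by $b$ in $\Pic S=(\Pic\bar\cX)[1/p]$.
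As $p\nmid b$, they come from line bundles on $\cX$ killed by $b$.
So there are line bundles $M_0$ and $M_1$ on $\cX$, of weights $\frac1n$ and $\frac pn$, with
\begin{equation}\label{eqn:M0M1}
 M_0|_S\cong\mathsf V^*M^p,\qquad M_1|_S\cong\mathsf F^*M .
\end{equation}

\emph{Step 2: a model of $X_{01}$.}
Let $\cY$ be the normalization in $X_{01}$ of the component of $\cX$ with generic fibre $X_0$.
Let $\tilde\cY$ be the normalization in the Galois covering of $X_0$ which trivializes $A[w]$.
The scheme of subgroups of $\cG[p]$ of a given order is proper over $\cX$.
Its fibres are finite, because a formal group of dimension $1$ over a field has at most one subgroup of each order.
It is therefore finite, and every subgroup $H$ of $\F_p^3$ extends to a finite flat subgroup over $\tilde\cY$.

The points $A$ and $A_{H_1}$ and the cycle $\sum_{H_2\supset H_1}[A_{H_2}]$ are invariant under the Galois group of $\tilde\cY$ over $\cY$.
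They give morphisms
\[
 \pi_0,\pi_1:\cY\to\cX,\qquad\pi_2:\cY\to\Sym^{p+1}\cX .
\]
The external tensor power of a line bundle on $\cX$ descends to $\Sym^{p+1}\cX$, and pulling it back by $\pi_2$ extends the operation $\Nm$ to $\cY$.
We shall show that
\[
 \cR=\Nm M\otimes\pi_0^*M_0^{-1}\otimes\pi_1^*M_1^{-1}
\]
is trivial.

\emph{Step 3: $\cR^b$ is trivial.}
It suffices to prove that $\Nm L\cong\pi_0^*L\otimes\pi_1^*L^p$ on $\cY$.
On the generic fibre, such an isomorphism is given by
\[
 \eta=\xi_{H_1}^{-p}\prod_{H_2\supset H_1}\xi_{H_2}.
\]
A generic point of the special fibre of $\tilde\cY$ is ordinary.
Over its completed local ring, $\cG^0[p]$ is a multiplicative group of order $p$.
The map $\xi_H$ is $p$ times a unit there if $H\supset\cG^0[p]$, and a unit otherwise.
If $H_1=\cG^0[p]$, then all $p+1$ groups $H_2$ contain $\cG^0[p]$; if not, exactly one does.
In both cases $\eta$ is $p$ times a unit.
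Since $\cY$ is normal, $\eta/p$ is an isomorphism on all of $\cY$.

\emph{Step 4: $\cR$ is trivial on the non-ordinary locus.}
Let $Z\subset\cY$ be this locus with its reduced structure.
We claim that, at each point $y\in Z(\bar\F_p)$,
\begin{equation}\label{eqn:cycles}
 \pi_2(y)=[\mathsf F\pi_1(y)]+p\,[\mathsf V\pi_0(y)] .
\end{equation}
If $\cG$ is connected at $y$, then it has only one subgroup of order $p^2$, and the claim is clear.

Otherwise $\cG^0$ has height $2$, and $\cG[p]$ has exactly two subgroups of order $p^2$ at $y$.
One is $\cG^0[p]$.
The other is the kernel $H'$ of Verschiebung, which is not connected.
Lift $y$ to a point of $\tilde\cY$ over a finite extension of $W$.
The points of $\cG^0[p]$ form a plane $\Pi\subset\F_p^3$.
This plane specializes to $\cG^0[p]$, and every other plane specializes to $H'$.
If $H_1\subset\Pi$, then one $H_2$ is $\Pi$ and the other $p$ specialize to $H'$, while $\mathsf F\pi_1(y)=A_{\cG^0[p]}$.
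If $H_1\not\subset\Pi$, then every $H_2$ specializes to $H'$, and $\mathsf F\pi_1(y)=A_{H'}$.
As $\mathsf V\pi_0(y)=A_{H'}$, this proves (\ref{eqn:cycles}).

The two sides of (\ref{eqn:cycles}) are thus equal as morphisms from the perfection of $Z$ to $\Sym^{p+1}\cX$.
By (\ref{eqn:M0M1}), the class of $\cR$ vanishes in $(\Pic Z)[1/p]$.
By Step 3 it vanishes in $\Pic Z$.

\emph{Step 5: conclusion.}
A trivialization of $\cR^b$ defines a $\mu_b$-torsor $\cT\to\cY$, which is finite \'etale.
The scheme $Z$ is reduced and projective, so every unit on it is a $b$-th power.
By Step 4, the torsor therefore splits over $Z$ into $b$ disjoint copies of $Z$.
By Lemma~\ref{lem:connected}, each connected component of $\cT$ contains only one of these copies, and so has degree $1$ over $\cY$.
Hence the torsor is trivial, and so is $\cR$.
\end{proof}

\subsection{Comparing two conjugate primes}

The following argument uses the same local calculation as the description of the component group of $J_0(p)$ by Mazur and Rapoport \cite[Appendix]{Mazur}.

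\begin{proposition}\label{prop:annulus}
Let $M_0$ and $M_1$ be line bundles of the same weight $s$ on $X_0$ and $X_1$.
If they become isomorphic on $X_{01}$, then $s\in\Z$.
\end{proposition}

\begin{proof}
Extend the bundles $M_i$ to the corresponding components of $\cX$, and fix isomorphisms $M_i^b\cong L^{bs}$ there.
Let $\beta:M_1\to M_0$ be an isomorphism on $X_{01}$.
The surface $X_{01}$ has a normal compactification with finite boundary, so its regular functions are constant.
Therefore
\begin{equation}\label{eqn:beta}
 \beta^b=c\,\xi_{H_1}^{bs}
\end{equation}
for some $c\in W[1/p]^\times$.

By (a) and Lemma~\ref{lem:connected}, the reduction of $X_0$ has a point at which $\cG\cong E[p^\infty]\times\Q_p/\Z_p$, with $E$ a supersingular elliptic curve.
By Deligne and Rapoport \cite{DR}, the deformation ring of $E$ together with its subgroup of order $p$ is
\[
 R=W[[x,y]]/(xy-p).
\]
On one branch of the special fibre, say $x=0$, the universal isogeny is Frobenius, and on the other it is generically \'etale.
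Its effect on cotangent spaces divides $p$ and is defined over $W(\bar\F_p)[[x,y]]/(xy-p)$, so it is $x$ times a unit.

By (a), this deformation of $E[p^\infty]\times\Q_p/\Z_p$ gives an $R$-point of $\cX$ with a subgroup $H_1$.
Trivialize the line bundles over $R$.
Then $\xi_{H_1}\in xR^\times$ and $\beta\in R[1/p]^\times$.
The ring $R[1/p]$ consists of the bounded functions on an open annulus, and its group of units is the direct product of $x^\Z$ and $W[1/p]^\times R^\times$.
If $i$ is the exponent of $x$ in $\beta$, then (\ref{eqn:beta}) gives $bi=bs$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
Let $M$ be a line bundle of weight $\frac1n$ on $X_2$.
Proposition~\ref{prop:congruence} gives
\[
 \Nm M\cong M_0\otimes M_1,\qquad\text{with weights $\tfrac1n$ on $X_0$ and $\tfrac pn$ on $X_1$.}
\]
That proposition is a statement about complex varieties, and it applies equally to the prime $\bar w$ and the chain
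\[
 T_1^\vee\subset T_0^\vee\subset p^{-1}T_2^\vee\subset p^{-1}T_1^\vee
\]
in $V_{\bar w}$.
This chain defines the same three groups, with $\Gamma_0$ and $\Gamma_1$ exchanged.
So we also have
\[
 \Nm M\cong M_0'\otimes M_1',\qquad\text{with weights $\tfrac pn$ on $X_0$ and $\tfrac1n$ on $X_1$.}
\]
The bundles $M_0'\otimes M_0^{-1}$ and $M_1\otimes(M_1')^{-1}$ both have weight $\frac{p-1}n$, and they are isomorphic on $X_{01}$.
By Proposition~\ref{prop:annulus}, $p\equiv1\bmod n$.

We have shown that all but finitely many primes of $k$ of degree one split completely in $k(\mu_n)$.
These primes have density $1$, so $k(\mu_n)=k$ by Chebotarev's theorem.
Hence $n$ divides $N$.
\end{proof}

\section{Modular forms}\label{sec:forms}

\begin{proof}[Proof of Theorem~\ref{thm:forms}]
The condition $Ns\in\Z$ is necessary by Theorem~\ref{thm:bound}.
Conversely, let $J$ be the multiplier system of Theorem~\ref{thm:existence}, and suppose that $Ns\in\Z$ and $s>2d$.
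For a congruence subgroup $\Gamma$ on which $J$ is defined, consider the Poincar\'e series
\[
 f_\Gamma(\tau)=\sum_{g\in\Gamma}J(g,\tau)^{-Ns}.
\]
We have $|j(g,\tau)|^{-2}=(1-|g\tau|^2)/(1-|\tau|^2)$, and $(1-|\tau|^2)^{s/2}$ is integrable for the invariant measure on $\cH$ when $s>2d$.
The series therefore converges absolutely and locally uniformly, and defines a holomorphic form of weight $s$ and level $\Gamma$.
As $\Gamma$ runs through a decreasing sequence of congruence subgroups with trivial intersection, $f_\Gamma(0)$ tends to $1$.
So $f_\Gamma\ne0$ for small $\Gamma$.
Quotients of two such forms give meromorphic forms of every weight in $\frac1N\Z$.
\end{proof}

\end{document}
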